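# Taylor series of functors: a short proof of Goodwillie's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodwillie proved that a homotopy functor has a universal $n$-excisive approximation, and that homogeneous functors of degree $n$ correspond to symmetric multilinear functors of $n$ variables. We give a short proof, with no connectivity or finiteness hypotheses. The main simplification is in the delooping of homogeneous functors. An adjunction shows that their wedges and products agree to order $n$, and Segal's bar construction then supplies the delooping.

**Keywords.** Homotopy functor, Taylor tower, cross-effect, delooping

## Introduction

This paper reproves the main theorem of Goodwillie's *Calculus III* [9]. We work with $\infty$-categories, so all limits and colimits are homotopy invariant. The domain of our functors is a category $\mathcal C$ with finite colimits and a final object $*$. The cases treated in [9] are $\mathcal U_Y$ and $\mathcal T_Y$, the spaces over $Y$ without and with a section. The target $\mathcal D$ is the category $\mathcal U$ of spaces, $\mathcal T$ of based spaces, or $\mathcal Sp$ of spectra.

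We begin with the definitions. An $m$-cube $\mathcal X$ is a diagram indexed by the subsets of $\{1,\dots,m\}$. It is *cartesian* if its *gap map* $\mathcal X(\emptyset)\to\lim_{S\ne\emptyset}\mathcal X(S)$ is an equivalence. In the based case the fiber of this map is the *total fiber*, which can be computed one direction at a time. The cube is *strongly cocartesian* if its square faces are pushouts, or equivalently if it is obtained by iterated pushout from its initial edges $\mathcal X(\emptyset)\to\mathcal X(\{i\})$.

A functor is *$n$-excisive* if it sends strongly cocartesian $(n+1)$-cubes to cartesian cubes, and *reduced* if it preserves the final object. The approximation $P_nF$ is constructed in Section 1. We call $F$ *$n$-reduced* if $P_{n-1}F\simeq *$, and *$n$-homogeneous* if it is also $n$-excisive. The $n$-homogeneous functors form a category $\mathcal H_n(\mathcal C,\mathcal D)$.

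A functor on $\mathcal C^n$ is *multilinear* if it is reduced and $1$-excisive in each variable. The group $\Sigma_n$ acts on the category of these functors, and its homotopy fixed points form the category $\mathcal L_n(\mathcal C,\mathcal D)$ of *symmetric* multilinear functors. The *cross-effect* $cr_nF(X_1,\dots,X_n)$ is the total fiber of the $n$-cube obtained from $F(X_1\sqcup\dots\sqcup X_n)$ by means of the maps $X_i\to *$. For $\mathcal C=\mathcal T_Y$ it is the cross-effect of [9].

**Theorem** (Goodwillie [9; 1.8, 2.1, 3.5–3.7, 4.1, 4.2]).

1. *For every $F:\mathcal C\to\mathcal D$ and $n\ge0$, the map $F\to P_nF$ is the universal map to an $n$-excisive functor.*
2. *For $n\geq1$, all four functors in the square*
$$
\begin{array}{ccc}
\mathcal H_n(\mathcal C,\mathcal Sp)&\xrightarrow{\ \Omega^\infty\ }&\mathcal H_n(\mathcal C,\mathcal T)\\
{\scriptstyle cr_n}\big\downarrow&&\big\downarrow{\scriptstyle cr_n}\\
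\mathcal L_n(\mathcal C,\mathcal Sp)&\xrightarrow{\ \Omega^\infty\ }&\mathcal L_n(\mathcal C,\mathcal T)
\end{array}
$$
*are equivalences. The left one has inverse $(\Delta_nL)(X)=L(X,\dots,X)_{h\Sigma_n}$.*
3. *Restriction to the based objects of $\mathcal C$ induces an equivalence on each of these four categories.*

The hard part is the top arrow of the square. Goodwillie's proof [9; Section 2] decomposes powers of the punctured cube into subposets and assembles the resulting diagrams along an infinite zigzag. That argument extends to other targets, and it is the one used in [7] and [11; 6.1.2]. Anel, Biedermann, Finster and Joyal [1] gave a second proof. They develop fiberwise orthogonality in a topos, prove a theorem on pushout products of $P_n$-equivalences, and apply their generalized Blakers–Massey theorem [2].

Our proof needs neither the poset decompositions nor a Blakers–Massey theorem. If a function $f$ vanishes to order $n$ at the origin and $g$ vanishes there too, then $(1+f)(1+g)$ and $1+f+g$ have the same $n$th Taylor polynomial. The analogue for functors is that $F\vee G\to F\times G$ becomes an equivalence under $P_n$. We deduce this from the adjunction between coproduct and diagonal. Now $\Sigma F$ is the realization of a simplicial object made of wedges of copies of $F$. Applying $P_n$ turns the wedges into products, and hence turns this simplicial object into a bar construction.

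What is offered as new is this line of proof, not the intermediate statements. Statements 2.2 and 2.5 are special cases of the theorems of [1]; for 2.2 see also [5]. Lemma 2.3 reflects the known connectedness of reduced functors in the topos of $n$-excisive functors [3; 4.3.4]. Mauer-Oats [12] used Segal's machine to deloop cross-effects, through additivity in their variables, whereas we use additivity in the functor $F$. Unbased cross-effects, their adjunction, and a version of the fiber sequence in 3.3 appear in [6].

The sections are as follows.

Section 1 proves (1). The arguments are those of Rezk [13] for excision and of Goodwillie for universality, and we claim no novelty for them. Another construction of $P_n$, through monoidal localizations and connectivity estimates, is given in [4].

Section 2 deloops homogeneous functors.

Section 3 completes (2). It follows Goodwillie's outline, but treats based and unbased domains together.

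Section 4 deduces (3) by suspending.

No result of [9] is assumed. Besides formal category theory [10], we use one theorem of Segal, stated in Section 2, and the following elementary facts about cubes [8].

- A cube that is constant in some direction is cartesian.
- Limits and sequential colimits of cartesian cubes are cartesian. In $\mathcal Sp$, so are all colimits.
- If a map of based $m$-cubes is cartesian as an $(m+1)$-cube, then its fiber is a cartesian $m$-cube and it induces an equivalence of total fibers.
- A map of cartesian $m$-cubes is a cartesian $(m+1)$-cube. Thus $(n-1)$-excisive functors are $n$-excisive.

Functor categories are formed in a larger universe when necessary. Remark 4.2 recovers the point-set formulation of [9].

## 1 The excisive approximations

For $X\in\mathcal C$ and $U\subset\{1,\dots,n+1\}$, let $U\mapsto X*U$ be the strongly cocartesian cube whose initial edges are all $X\to *$. A strongly cocartesian cube with initial vertex $X$ amounts to a family of objects under $X$, so $X*(-)$ is final among such cubes. In other words, every strongly cocartesian cube $\mathcal Y$ has a natural map $\mathcal Y(U)\to\mathcal Y(\emptyset)*U$ that is the identity at $U=\emptyset$.

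Put
$$T_nF(X)=\lim_{U\neq\emptyset}F(X*U),$$
and let $t_n:F\to T_nF$ be the gap map. Let $p_n:F\to P_nF$ be the map to the colimit of
$$F\xrightarrow{t_n}T_nF\xrightarrow{t_n}T_n(T_nF)\xrightarrow{t_n}\cdots .$$

Both $T_n$ and $P_n$ preserve finite limits and sequential colimits, since these commute in $\mathcal D$. If $t_n:F\to T_nF$ is an equivalence, as it is for $n$-excisive $F$, then so is $p_n$. If a functor $\phi$ preserves pushouts and the final object, then $\phi(X*U)\simeq\phi(X)*U$. Therefore
$$P_n(F\circ\phi)\simeq(P_nF)\circ\phi,\tag{1.1}$$
naturally in $\phi$.

**1.2 Theorem.** *The functor $P_nF$ is $n$-excisive. For every $n$-excisive $E$, the map $p_n$ induces an equivalence $\operatorname{Map}(P_nF,E)\simeq\operatorname{Map}(F,E)$.*

**Proof.** Let $\mathcal X$ be a strongly cocartesian $(n+1)$-cube. For each $S$, the cube $U\mapsto\mathcal X(S\cup U)$ is strongly cocartesian, so it maps naturally to $U\mapsto\mathcal X(S)*U$. This factors $t_n$ as
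$$F(\mathcal X(S))\longrightarrow\lim_{U\ne\emptyset}F(\mathcal X(S\cup U))\longrightarrow T_nF(\mathcal X(S)).$$
The middle term is a cartesian cube in $S$, because each cube $S\mapsto F(\mathcal X(S\cup U))$ is constant in the directions belonging to $U$. The same factorization applies to every $T_n^iF$. Thus $P_nF(\mathcal X)$ is a sequential colimit of cartesian cubes, and is cartesian.

Next apply (1.1) to $\phi=(-)*U$. Since $P_n$ preserves finite limits, this identifies $P_n(t_n)$ at $X$ with the gap map of $U\mapsto P_nF(X*U)$. We have just shown that this is an equivalence. Passing to the colimit, $P_n(p_n)$ is an equivalence. So is $p_n:P_nF\to P_nP_nF$. These two conditions say that $P_n$ is left adjoint to the inclusion of its essential image [10; 5.2.7.4], which consists of the $n$-excisive functors. ∎

Call $f$ a *$P_n$-equivalence* if $P_nf$ is an equivalence. The following consequences will be used without further comment.

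**1.3 Corollary.** *The $P_n$-equivalences are closed under colimits and finite limits. For $n\ge1$, every $P_n$-equivalence is a $P_{n-1}$-equivalence.*

**Proof.** The functor $P_n$ preserves finite limits. The other claims hold because $f$ is a $P_n$-equivalence exactly when $\operatorname{Map}(f,E)$ is an equivalence for all $n$-excisive $E$. ∎

In particular $P_{n-1}P_nF\simeq P_{n-1}F$. This gives the maps $P_nF\to P_{n-1}F$ of the Taylor tower. For $\mathcal D=\mathcal T$ or $\mathcal Sp$, it also shows that their fibers $D_nF$ are $n$-homogeneous. Since $P_0F$ is constant with value $F(*)$, every $n$-reduced functor is reduced, and $P_n$ preserves reduced functors.

**1.4 Remark.** For completeness we include Goodwillie's convergence estimate [9; 1.13]. A functor $F$ on $\mathcal U_Y$ or $\mathcal T_Y$ is *$\rho$-analytic* if there is a $q$ with the following property for all $n\geq1$. Whenever a strongly cocartesian $(n+1)$-cube $\mathcal X$ has $k_s$-connected initial edges with all $k_s>\rho$, the gap map of $F(\mathcal X)$ is $(q-n\rho+\sum k_s)$-connected.

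Suppose that $X\to Y$ is $k$-connected with $k>\rho$. For nonempty $U_1,\dots,U_i$, the map $X*U_1*\dots*U_i\to Y$ is $(k+i)$-connected. At these objects $t_n$ is therefore $(q-n\rho+(n+1)(k+i))$-connected. The map $T_n^iF(X)\to T_n^{i+1}F(X)$ is the limit of these maps over a poset of dimension $ni$, which lowers connectivity by at most $ni$. Hence $F(X)\to P_nF(X)$ is $(q+k+n(k-\rho))$-connected, and the tower converges at $X$.

## 2 Delooping by the bar construction

From now on $n\ge1$. In this section functors take values in $\mathcal T$ unless we say otherwise, and $\Sigma$, $\Omega$ and $\vee$ are applied to their values.

**2.1 Theorem.** *The functor $\Omega^\infty:\mathcal H_n(\mathcal C,\mathcal Sp)\to\mathcal H_n(\mathcal C,\mathcal T)$ is an equivalence, with inverse $P_n\Sigma^\infty$.*

We will deduce this from the following statement.

**2.2 Proposition.** *If $F$ is $n$-reduced, then $F\to\Omega\Sigma F$ is a $P_n$-equivalence.*

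Three lemmas prepare the proof. Write $F^0(X)$ for the base point component of $F(X)$.

**2.3 Lemma.** *If $F$ is reduced, then $F^0\to F$ is a $P_n$-equivalence. Consequently, a map $f$ of reduced $n$-excisive functors is an equivalence if $\Omega f$ is one, and in particular if $f$ has contractible fiber.*

**Proof.** The space $T_n(\pi_0F)(X)$ is a limit of based sets. An element of it is determined by its coordinates at the singletons $U=\{i\}$. These lie in $\pi_0F(X*\{i\})=\pi_0F(*)$, which is a point. So $T_n\pi_0F\simeq *$, and hence $P_n\pi_0F\simeq *$. Applying $P_n$ to the fiber sequence $F^0\to F\to\pi_0F$ gives the first claim.

If $\Omega f$ is an equivalence, then so is $f^0$, and hence so is $P_n(f^0)\simeq f$. ∎

The coproduct $\sqcup:\mathcal C^2\to\mathcal C$ is left adjoint to the diagonal $\Delta$. Precomposition therefore gives
$$\operatorname{Map}(A\circ\Delta,E)\simeq\operatorname{Map}(A,E\circ\sqcup)$$
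for functors $A$ of two variables and $E$ of one.

**2.4 Lemma.** *Suppose that $A(-,Z)$ is $n$-reduced for every $Z$, and that $A(-,*)\simeq *$. Then $P_n(A\circ\Delta)\simeq *$.*

**Proof.** By 1.2 it suffices to show that $\operatorname{Map}(A,E\circ\sqcup)$ is contractible for every $n$-excisive $E$. Form the fiber sequence
$$E'(X,Z)\longrightarrow E(X\sqcup Z)\longrightarrow E(X\sqcup *).$$
We show that the space of maps from $A$ to each end is contractible.

If $\mathcal X$ is a strongly cocartesian $n$-cube, then $\mathcal X\sqcup Z\to\mathcal X\sqcup *$ is a strongly cocartesian $(n+1)$-cube. Hence $E'$ is $(n-1)$-excisive in $X$. Since $A$ is $n$-reduced in $X$, Theorem 1.2 applied in that variable gives $\operatorname{Map}(A,E')\simeq *$.

The right-hand term is independent of $Z$. Since $*$ is final, maps to it from $A$ are the same as maps to $E(-\sqcup *)$ from $A(-,*)\simeq *$. ∎

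**2.5 Lemma.** *If $F$ is $n$-reduced and $G$ is reduced, then $F\vee G\to F\times G$ is a $P_n$-equivalence.*

**Proof.** Let $A(X,Z)$ be the fiber of
$$F(X)\vee G(Z)\longrightarrow F(X)\times G(Z).$$
For $Z=*$ this map is an equivalence. For any fixed $Z$ it is a $P_{n-1}$-equivalence in $X$. Indeed $*\to F$ is one, and so the inclusion of the constant functor $G(Z)$ into either side is one too.

Thus 2.4 applies to $A$. It says that $P_n(F\vee G)\to P_n(F\times G)$ has contractible fiber. By 2.3 this map is an equivalence. ∎

We can now use Segal's theorem [14; Proposition 1.5], in the following form.

> Let $B_\bullet$ be a simplicial based space with $B_0\simeq *$ and $B_1$ connected. Suppose that the maps $B_k\to B_1^k$ given by the consecutive edges of a simplex are equivalences. Then the natural map $B_1\to\Omega|B_\bullet|$ is an equivalence.

**Proof of 2.2.** Both $\Sigma$ and $\Omega$ preserve $P_n$-equivalences. By 2.3 we may therefore replace $F$ by $F^0$, and assume that $F$ has connected values.

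Let $S^1_\bullet=\Delta^1/\partial\Delta^1$ be the simplicial circle, and put
$$W_\bullet=S^1_\bullet\wedge F,\qquad B_\bullet=(P_nW_\bullet)^0 .$$
Then $W_k$ is a wedge of $k$ copies of $F$, and $|W_\bullet|=\Sigma F$. The edge map $W_k\to W_1^k$ is the inclusion of the wedge in the product. By 2.5 and induction on $k$, it is a $P_n$-equivalence. Since $P_n$ and $(-)^0$ preserve finite products, $B_\bullet(X)$ satisfies Segal's hypotheses for every $X$.

The values of $W_k$ are connected, so $W_k\to P_nW_k$ factors through $B_k$. By 2.3, $W_k\to B_k$ is a $P_n$-equivalence. Hence both vertical maps in
$$
\begin{array}{ccc}
F=W_1&\longrightarrow&\Omega|W_\bullet|=\Omega\Sigma F\\
\big\downarrow&&\big\downarrow\\
B_1&\longrightarrow&\Omega|B_\bullet|
\end{array}
$$
are $P_n$-equivalences. The bottom map is an equivalence by Segal's theorem, so the top map is a $P_n$-equivalence. ∎

**Proof of 2.1.** Write $\mathcal H=\mathcal H_n(\mathcal C,\mathcal T)$. The functors $P_n\Sigma$ and $\Omega$ preserve $\mathcal H$ and are adjoint there. The unit
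$$F\to\Omega P_n\Sigma F\simeq P_n\Omega\Sigma F$$
is an equivalence by 2.2. By a triangle identity, $\Omega$ takes the counit to an equivalence, so the counit is an equivalence by 2.3. Thus $\Omega:\mathcal H\to\mathcal H$ is an equivalence.

The category $\mathcal Sp$ is the limit of $\cdots\xrightarrow{\Omega}\mathcal T\xrightarrow{\Omega}\mathcal T$. The projections to $\mathcal T$ preserve finite limits and sequential colimits, and jointly detect equivalences. A spectrum-valued functor is therefore $n$-homogeneous exactly when all of its spaces are. Hence
$$\mathcal H_n(\mathcal C,\mathcal Sp)\simeq\lim\bigl(\cdots\xrightarrow{\Omega}\mathcal H\xrightarrow{\Omega}\mathcal H\bigr)\simeq\mathcal H,$$
and this equivalence is $\Omega^\infty$.

Finally, for $F\in\mathcal H$ and any $(n-1)$-excisive spectrum-valued $E$, we have $\operatorname{Map}(\Sigma^\infty F,E)\simeq\operatorname{Map}(F,\Omega^\infty E)\simeq *$. So $P_n\Sigma^\infty F$ is $n$-homogeneous. Thus $P_n\Sigma^\infty$ is left adjoint, and hence inverse, to $\Omega^\infty$. ∎

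The principal fibrations of [9; 2.2] also follow, although we will not need them.

**2.6 Corollary.** *For reduced $F$ there is a natural fiber sequence $P_nF\to P_{n-1}F\to P_n\Sigma D_nF$, whose last term is $n$-homogeneous.*

**Proof.** Abbreviate $D_nF\to P_nF\to P_{n-1}F$ to $D\to E\to B$, and let $E/D$ be the cofiber. As in Ganea's construction, the fiber of $E/D\to B$ is the pushout of the fibers over $B$ of $*\leftarrow D\to E$. These fibers are
$$\Omega B\longleftarrow D\times\Omega B\longrightarrow D.$$
The left map is the projection, and the right map restricts to the identity on $D$. By 2.5 we may replace the product by the wedge, up to $P_n$-equivalence, and then the pushout is contractible. So $P_n(E/D)\simeq B$ by 2.3.

The left square below is thus a pushout in the category of $n$-excisive functors. Form the right square as a pushout in that category too.
$$
\begin{array}{ccccc}
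D&\to&E&\to&*\\
\downarrow&&\downarrow&&\downarrow\\
*&\to&B&\to&R
\end{array}
$$
Then $R\simeq P_n\Sigma D$, and the rectangle is cartesian by 2.2. So $E\to\operatorname{fib}(B\to R)$ is an equivalence on fibers over the base point of $B$. It therefore has contractible fiber, and 2.3 applies. ∎

## 3 Cross-effects and multilinear functors

Let $\mathcal D$ be $\mathcal T$ or $\mathcal Sp$. The homotopy orbits defining $\Delta_n$ are formed in $\mathcal D$.

**3.1 Theorem.** *The functor $cr_n:\mathcal H_n(\mathcal C,\mathcal D)\to\mathcal L_n(\mathcal C,\mathcal D)$ is an equivalence. Its inverse is $P_n\Delta_n$, which agrees with $\Delta_n$ when $\mathcal D=\mathcal Sp$. The functor $\Omega^\infty:\mathcal L_n(\mathcal C,\mathcal Sp)\to\mathcal L_n(\mathcal C,\mathcal T)$ is also an equivalence.*

For $G:\mathcal C^n\to\mathcal D$, let $rG$ be the total fiber of the $n$-cube induced by the maps $X_i\to *$. Thus $cr_nF=r(F\circ\sqcup)$, where $\sqcup$ and $\Delta$ now involve $n$ variables. The functor $rG$ is reduced in each variable. It agrees with $G$ if $G$ already has this property, and it is trivial if $G$ is independent of some variable. For spectra, $r$ preserves colimits.

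Let $L$ be reduced in each variable. As in 2.4, the space of maps from $L$ to a functor independent of some variable is contractible. This applies to every vertex but the first in the cube defining $rG$. Hence $\operatorname{Map}(L,rG)\simeq\operatorname{Map}(L,G)$, and so
$$\operatorname{Map}(L\circ\Delta,F)\simeq\operatorname{Map}(L,cr_nF).$$
These adjunctions respect permutations of the variables. For symmetric $L$, taking homotopy fixed points gives
$$\operatorname{Map}(\Delta_nL,F)\simeq\operatorname{Map}_{\rm sym}(L,cr_nF).\tag{3.2}$$
The unit is induced by the inclusions of the $X_i$ in $Z=X_1\sqcup\dots\sqcup X_n$.

The theorem rests on two calculations.

**3.3 Lemma.** *If $F$ is $(n-1)$-excisive, then $cr_nF\simeq *$. If $F$ is $n$-excisive, then $cr_nF$ is multilinear and there is a fiber sequence*
$$cr_nF(X,\dots,X)\longrightarrow F(X)\xrightarrow{t_{n-1}}T_{n-1}F(X).$$

**3.4 Lemma.** *Let $L:\mathcal C^n\to\mathcal Sp$ be multilinear. Then $L\circ\Delta$ is $n$-excisive, and the map*
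$$\bigoplus_{\sigma\in\Sigma_n}L(X_{\sigma(1)},\dots,X_{\sigma(n)})\longrightarrow L(Z,\dots,Z)$$
*becomes an equivalence after applying $r$.*

**Proof of 3.1, assuming 3.3 and 3.4.** Let $L$ be symmetric multilinear. By (3.2) and 3.3, $\operatorname{Map}(\Delta_nL,E)\simeq *$ for every $(n-1)$-excisive $E$. So $\Delta_nL$ is $n$-reduced, and $P_n\Delta_n$ is left adjoint to $cr_n:\mathcal H_n\to\mathcal L_n$.

Suppose that $\mathcal D=\mathcal Sp$. Then $\Delta_nL$ is already $n$-excisive, since by 3.4 it is a colimit of $n$-excisive functors. The map in 3.4 is $\Sigma_n$-equivariant, with the group permuting the summands freely and transitively. Applying $r$ and taking homotopy orbits shows that the unit $L\to cr_n\Delta_nL$ is an equivalence.

It remains in this case to see that $cr_n$ detects equivalences. If $cr_nf$ is an equivalence, then the fiber $F$ of $f$ is $n$-homogeneous with $cr_nF\simeq *$. By 3.3 and stability, $t_{n-1}:F\to T_{n-1}F$ is an equivalence. So $F\simeq P_{n-1}F\simeq *$, and $f$ is an equivalence.

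For the space-valued case, write $\Sigma X=X*\{1,2\}$ for suspension in $\mathcal C$. A multilinear functor satisfies
$$L(X_1,\dots,X_n)\simeq\Omega L(\Sigma X_1,X_2,\dots,X_n).$$
Thus $\Omega$ is invertible on multilinear functors to $\mathcal T$, with inverse given by suspending the first variable. The limit argument in the proof of 2.1 shows that $\Omega^\infty$ is an equivalence on multilinear functors. It is $\Sigma_n$-equivariant, so it is also an equivalence on symmetric ones.

The square in the Introduction commutes because $\Omega^\infty$ preserves limits. With 2.1, three of its sides are now equivalences, so the fourth is too. Its inverse is its left adjoint $P_n\Delta_n$. ∎

**Proof of 3.3.** Let $\mathcal K$ be the $n$-cube of coproducts used to define $cr_nF$. It is strongly cocartesian, which proves the first claim.

Now let $F$ be $n$-excisive, and let $G(X_1)$ be the total fiber of $F(X_1\sqcup\dots\sqcup X_n)$ in the directions $2,\dots,n$. A pushout square in the variable $X_1$, together with these $n-1$ directions, gives a strongly cocartesian $(n+1)$-cube of coproducts. So $G$ is $1$-excisive, and so is $cr_nF=\operatorname{fib}(G(X_1)\to G(*))$. The other variables are treated in the same way.

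Finally take all $X_i=X$, and push $\mathcal K$ out along the fold map $\mathcal K(\emptyset)\to X$. Each initial edge becomes $X\to *$, so the resulting $n$-cube is $X*(-)$. The map $\mathcal K\to X*(-)$ is a strongly cocartesian $(n+1)$-cube. Hence $F(\mathcal K)$ and $F(X*(-))$ have equivalent total fibers, which is the last claim. ∎

**Proof of 3.4.** Let $Q$ be the poset $\{0,1,\dots,m\}$ whose only strict relations are $0<i$ for $i\geq1$. A colimit over $Q$ is an iterated pushout, and a $1$-excisive functor to spectra preserves pushouts. So for a diagram $W:Q\to\mathcal C$ with colimit $V$, there is a natural equivalence
$$L(V,\dots,V)\simeq\operatorname*{colim}_{q\in Q^n}L(W_{q_1},\dots,W_{q_n}).\tag{3.5}$$

First let $m=n+1$, and let $\mathcal X$ be a strongly cocartesian $m$-cube. Take $W_0=\mathcal X(\emptyset)$ and $W_i=\mathcal X(S\cap\{i\})$, so that $V=\mathcal X(S)$. Each $q$ omits some $i\in\{1,\dots,n+1\}$. Its term in (3.5), as a cube in $S$, is then constant in direction $i$. The colimit is therefore cartesian, and $L\circ\Delta$ is $n$-excisive.

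Next let $m=n$, let $W_0$ be the initial object, and let $W_i=X_i$, so that $V=Z$. Apply $r$ to (3.5). If $q$ is a permutation of $1,\dots,n$, its term is unchanged. Every other term is independent of some $X_i$ and is killed. The permutations are maximal elements of $Q^n$. A diagram of spectra that vanishes outside a set of maximal elements is left Kan extended from that discrete set, so its colimit is the sum of its values there. This is the asserted equivalence. ∎

## 4 Forgetting the base point

Let $\mathcal C_*$ be the category of objects under $*$. The forgetful functor $\phi:\mathcal C_*\to\mathcal C$ preserves pushouts and the final object. For $\mathcal C=\mathcal U_Y$ it is the functor $\mathcal T_Y\to\mathcal U_Y$.

**4.1 Theorem.** *For $\mathcal D=\mathcal T$ or $\mathcal Sp$, composition with $\phi$ gives equivalences*
$$\mathcal L_n(\mathcal C,\mathcal D)\simeq\mathcal L_n(\mathcal C_*,\mathcal D),\qquad\mathcal H_n(\mathcal C,\mathcal D)\simeq\mathcal H_n(\mathcal C_*,\mathcal D).$$

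**Proof.** Let $s:\mathcal C\to\mathcal C_*$ send $X$ to $\Sigma X$, based at the first cone point. This functor also preserves pushouts and the final object. The composites $\phi s$ and $s\phi$ are the suspension functors of $\mathcal C$ and $\mathcal C_*$.

On either category, applying excision in all variables at once gives a natural equivalence
$$L(X_1,\dots,X_n)\simeq\Omega^nL(\Sigma X_1,\dots,\Sigma X_n)$$
of symmetric multilinear functors, where $\Sigma_n$ also permutes the loop coordinates. Thus $M\mapsto\Omega^nM(s-,\dots,s-)$ is inverse to $\phi^*$ on $\mathcal L_n$.

The statement for $\mathcal H_n$ follows from 3.1, because $\phi^*$ commutes with $\Delta_n$ and, by (1.1), with $P_n$. ∎

This completes the proof of the Theorem.

**4.2 Remark.** The results of [9] are stated for strict homotopy functors, with objectwise weak equivalences inverted. They follow without any rectification theorem.

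A strict homotopy functor induces a functor of $\infty$-categories, and this passage preserves and detects excision, reducedness and weak equivalences. The constructions $P_n$, $\Sigma^\infty$, $\Omega^\infty$, $r$, $\Delta_n$ and $s$ have their usual point-set models, using functorial cofibrant and fibrant replacements where needed. So do the comparisons in 4.1 and the units and counits
$$F\to\Omega^\infty P_n\Sigma^\infty F,\qquad P_n\Sigma^\infty\Omega^\infty E\to P_nE\leftarrow E,$$
$$L\leftarrow rL\to cr_nP_n\Delta_nL,\qquad P_n\Delta_ncr_nF\to P_nF\leftarrow F.$$
Those in the second line come from the inclusions into a coproduct and from the fold map.

We have proved that all these maps are objectwise weak equivalences for homogeneous $E,F$ and symmetric multilinear $L$. They therefore exhibit inverse equivalences of the strict homotopy categories, and the remaining arrows in (2) and (3) follow by commutativity. Likewise, the two maps $P_nF\to P_nP_nF$ in the proof of 1.2 are objectwise weak equivalences. This gives the universal property (1) in the strict homotopy category.
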